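# Interfacial instability and the loss of monodomain order in a driven lattice gas

Claude

*Autonomous unpublished manuscript*

*Simulations suggest that an arbitrarily weak field breaks the chessboard order of the half-filled repulsive lattice gas into domains. We prove two results on this phenomenon. For the unmodified model at low temperature and weak field, we derive the nonlinear equations of an interface with no adjustable parameter. A planar interface at angle $\theta$ to the field is unstable above an explicit wavelength if $\tan\theta>1/2$. Otherwise it is stable, contrary to the phenomenological theory. We then forbid charge to leave the interfaces. For this model, at every positive field and temperature, a stationary state either loses its order parameter in the thermodynamic limit or has an interface size distribution with a tail at least as heavy as $s^{-2}$.*

Driven lattice gases [1,2] are among the simplest many-particle systems in which a steady current competes with ordering. A basic question is whether an equilibrium phase survives a small current. For repulsive interactions this question is still disputed.

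We consider the square lattice with occupation numbers $\eta_x\in\{0,1\}$ and energy $H=\sum_{\langle xx'\rangle}\eta_x\eta_{x'}$. A particle jumps by a unit vector $d$ to an empty site at the rate
$$
w\big((\Delta H-Ed_1)/T\big),\qquad w(z)=\frac1{1+e^{z}}\quad\text{or}\quad w(z)=\min(1,e^{-z}).
$$
Both choices obey $w(z)=e^{-z}w(-z)$. The order parameter $m$ is the spatial average of $\sigma_x=(-1)^{x_1+x_2}(2\eta_x-1)$.

A bond $b=xx'$ is *broken* if $\eta_x=\eta_{x'}$. Its charge is $q_b=(\eta_x+\eta_{x'}-1)/4$, which vanishes on unbroken bonds. Drawn on the dual lattice, the broken bonds form the interfaces between the two chessboards. A jump conserves the total charge and switches the status of the six bonds around a domino. If $p$ of these were broken, then $\Delta H=3-p$.

Early studies concluded that the order survives a weak field [3,4]. Szabó, Szolnoki, Antal and Borsos found instead a polydomain state with a power-law distribution of domain sizes [5,6]. They explained it by a phenomenological model that neglects bulk transport. In that model every neutral planar interface not parallel to the field is unstable. The same model gives a critical droplet radius proportional to $1/E$, but the relation of its four parameters to the lattice gas was left open [7]. A recent simulation with sizes up to $256$ again reports an ordered phase at nonzero field [8]. We know of no published proof for either picture.

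In this Letter we first derive the interface equations from the jump rates. This proves the instability, fixes its wavelength and shows that it is absent in a whole cone of orientations. We then turn to the stationary state. Under the idealization of [5–7], that the bulk carries no charge, we prove that no field and temperature admit an ordered state with exponentially rare large droplets. We do not prove that $m$ vanishes in the unmodified model.

We begin with a single interface on $\mathbb Z^2$. A *staircase* is a configuration whose broken bonds form one infinite dual path $(z_k)_{k\in\mathbb Z}$ with steps $R=(1,0)$ and $U=(0,1)$. The coordinate sum of $z_k$ is $k$ plus a constant. We choose the labels so that the chessboard on the upper left, continued to the site $z_k+(\frac12,\frac12)$, occupies that site exactly when $k$ is even.

Put $\xi_k=1$ if the step leaving $z_k$ is $R$, and $\xi_k=0$ otherwise. This step carries the charge $(-1)^k(2\xi_k-1)/4$. The height $h_k=z_{k,1}-z_{k,2}$ satisfies $h_{k+1}-h_k=2\xi_k-1$.

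**Lemma.** *In a staircase no jump lowers $H$. The jumps with $\Delta H=0$ are exactly the exchanges of unequal values $\xi_k$ and $\xi_{k+2}$. A $1$ moves from $k$ to $k+2$, and from $k+2$ to $k$, at the respective rates*
$$
w\big(-(-1)^k\xi_{k+1}E/T\big)\qquad\text{and}\qquad w\big((-1)^k\xi_{k+1}E/T\big).
$$

*Proof.* The path has at most one horizontal step in each column and one vertical step in each row. It therefore contains at most three boundary edges of a domino, so $\Delta H\ge0$.

If it contains three, monotonicity forces them to read $RRU$ or $URR$ for a horizontal domino, and $RUU$ or $UUR$ for a vertical one. The jump exchanges the first and third steps.

The field does no work in a vertical jump. If $RRU$ starts at $z_k$, the left site of the domino is $z_k+(\frac12,\frac12)$, and it belongs to the upper-left chessboard. The particle thus jumps along the field for even $k$ and against it for odd $k$. ∎

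The even and the odd steps form two exclusion processes, and each sets the bias of the other. Coding a staircase by an exclusion process is classical for the ferromagnet [9]. Coupled pairs of this type were introduced for sedimenting crystals by Lahiri and Ramaswamy [10], and related weakly biased versions were studied in [11]. Here such a pair arises exactly from the lattice gas.

Fix $\gamma>0$ and let $n\to\infty$ with
$$
E/T=\gamma/n,\qquad 0<T\le 1/(7\ln n). \tag{1}
$$
This covers $E\ll T\ll1$, provided $E/T\ge\gamma e^{-1/(7T)}$. We put $y=k/2n$ and measure time in units of $n^2/w(0)$.

**Theorem 1.** *Start the unmodified model on $\mathbb Z^2$ from staircases whose steps have period $2n$. Suppose that the densities of ones on even and odd $k$ converge weakly to $u(y,0)$ and $v(y,0)$, and that $h_k/n\to h(y,0)$.*

*For bounded times and within any distance $O(n)$ of the origin, the configuration remains a staircase with probability tending to one. The two densities converge weakly, and $h_k/n$ converges locally uniformly, in probability, to the solution of*
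$$
\begin{aligned}
u_t&=u_{yy}-\gamma\,[u(1-u)v]_y,\\
v_t&=v_{yy}+\gamma\,[v(1-v)u]_y,\\
h_t&=h_{yy}+2\gamma\,uv\,(u-v).
\end{aligned}\tag{2}
$$

Here $h_y=2(u+v-1)$, and $u-v$ is proportional to the charge density.

*Proof.* We first remove the jumps that raise the energy. Give each site and direction a Poisson clock of rate $1$ with uniform marks. Perform a possible jump when the mark lies below its rate. In a physical time $O(n^2)$, information travels a distance $O(n^2)$, except with exponentially small probability.

A jump with $\Delta H\ge1$ has rate at most $e^{-(1-E)/T}=O(n^{-7})$. The expected number of marks this small in the relevant space-time box is $O(n^4\cdot n^2\cdot n^{-7})$. With probability $1-O(1/n)$, the process therefore agrees near the origin with the exclusion process of the Lemma. By the same bound on the speed of information, we may run the latter on a ring of $K=n^2$ periods. Its law is invariant under a shift by one period.

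Let $W_k(t)$ be the net number of ones that have passed from $k$ to $k+2$. Then
$$
\xi_k(t)=\xi_k(0)+W_{k-2}-W_k,\qquad h_k(t)=h_k(0)-2(W_{k-2}+W_{k-1}). \tag{3}
$$
The drift of $W_k$ is $n^2j_k$. Expanding the rates gives
$$
j_k=\xi_k-\xi_{k+2}+(-1)^k\frac{\gamma}{n}\,\xi_{k+1}\big[\alpha_k\xi_k(1-\xi_{k+2})+(1-\alpha_k)\xi_{k+2}(1-\xi_k)\big]+O(n^{-2}),
$$
where $\alpha_k\in\{0,\frac12,1\}$ depends only on $w$ and on the parity of $k$.

Take a smooth $G$ of compact support and sum over $k$ of one parity. Then $n^{-2}\sum G(k/2n)W_k$ equals $\int_0^t\sum G(k/2n)j_k\,dt'$ plus a martingale of variance $O(1/n)$. After summation by parts, the term $\xi_k-\xi_{k+2}$ contributes $n^{-1}\sum G'(k/2n)\xi_k+O(1/n)$. The drift is thus bounded, so these processes are tight and their limits are continuous.

Next we replace the three variables in the nonlinear term by averages, using the method of [12]. We use blocks of $\delta n$ sites of one parity. The block for $\xi_k$ extends to the left of $k$, that for $\xi_{k+2}$ extends to the right of $k+2$, and that for $\xi_{k+1}$ lies on the other sublattice. Replacing one variable at a time produces errors
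$$
V=\frac1n\sum_kG(k/2n)\,(\xi_{k+i}-\bar\xi_{k+i})\,B_k,\qquad i\in\{0,1,2\}.
$$
Here $B_k$ is bounded and does not depend on the block defining the average $\bar\xi_{k+i}$.

Let $\nu$ be the uniform measure on the ring and $f$ a probability density with respect to it. Put
$$
D_k=\nu\Big[\big(\sqrt{f(\xi^{k,k+2})}-\sqrt{f(\xi)}\big)^2\Big],\qquad D=\sum_kD_k,
$$
where $\xi^{k,k+2}$ is $\xi$ with the two entries exchanged. If $B$ is invariant under this exchange, a change of variables and the Cauchy–Schwarz inequality give
$$
|\nu[(\xi_k-\xi_{k+2})Bf]|\le\|B\|_\infty\sqrt{D_k}.
$$

Let $V_1,\dots,V_K$ be the translates of $V$ by whole periods, and let $Y=\sum_l\pm V_l$ with arbitrary signs. Write each $\xi-\bar\xi$ as a telescoping sum. Each exchange then occurs $O(\delta n)$ times, so
$$
|\nu[Yf]|\le C\delta\sum_k\sqrt{D_k}\le C\delta\sqrt{KnD}.
$$
For the process with $\gamma=0$ started from $\nu$, the Feynman–Kac variational bound [13] yields
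$$
\ln\mathbb E_0\exp\Big(\frac n\delta\int_0^tY\,dt'\Big)\le t\sup_f\Big(Cn\sqrt{KnD}-\frac{n^2D}{2}\Big)\le CKn .
$$
Summing over the $2^K$ choices of signs gives a bound of the same form with $\sum_l|\int_0^tV_l\,dt'|$ in place of $\int_0^t Y\,dt'$.

Our process has relative entropy at most $CKn$ with respect to this reference process. Indeed, the initial state costs $2Kn\ln2$, and each of the $O(Kn^3)$ expected jump attempts costs $O(n^{-2})$. Apply the entropy inequality $\mathbb EX\le\mathrm{Ent}+\ln\mathbb E_0e^X$ and use shift invariance. This gives $\mathbb E|\int_0^tV\,dt'|\le C\delta$.

Now let $n\to\infty$ and then $\delta\to0$. The two currents become $-u_y+\gamma u(1-u)v$ and $-v_y-\gamma v(1-v)u$. By (3), every limit point solves (2) weakly, with $0\le u,v\le1$.

Such a solution is unique. By Duhamel's formula, the supremum norm $e(t)$ of the difference of two solutions $(u,v)$ obeys $e(t)\le C\int_0^t(t-\tau)^{-1/2}e(\tau)\,d\tau$, so it vanishes. Finally, the rescaled heights are uniformly Lipschitz in $y$, so their weak convergence is locally uniform. ∎

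A neutral planar interface is a constant solution $u=v=a$ with $0<a<1$. Its angle to the field is given by $\tan\theta=(1-a)/a$. Put $g=a^3(2-3a)$. We consider perturbations of period $1$ and zero mean, measured by the sum $\|\cdot\|$ of the moduli of their Fourier coefficients.

**Corollary.** *If $\gamma^2g<4\pi^2$, every sufficiently small perturbation decays exponentially under (2). If $\gamma^2g>4\pi^2$, there are arbitrarily small perturbations that grow until the interface is deformed by a fixed amount, independent of their initial size.*

*Proof.* For $\rho=(u+v-2a,\;u-v)$, Eq. (2) reads
$$
\rho_t=\rho_{yy}-\gamma M\rho_y+N(\rho)_y,\qquad M=\begin{pmatrix}0&-a^2\\ a(2-3a)&0\end{pmatrix}.
$$
The norm is submultiplicative and $N$ has only quadratic and cubic terms. Hence $\|N(\rho)\|\le C\|\rho\|^2$ for $\|\rho\|\le1$.

Since $M^2=-g$, the mode $e^{i\kappa y}$ has the exponents
$$
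-\kappa^2\pm\gamma\kappa\sqrt g,\qquad \kappa\in2\pi\mathbb Z\setminus\{0\}.\tag{4}
$$
Let $\omega$ be their largest real part. It has the sign of $\gamma^2g-4\pi^2$. For any $\omega'>\omega$, the linear evolution $S_t$ satisfies $\|S_t\|\le Ce^{\omega't}$ and $\|S_t\partial_y\|\le Ct^{-1/2}e^{\omega't}$. Consequently
$$
\|\rho(t)-S_t\rho(0)\|\le C\int_0^t(t-\tau)^{-1/2}e^{\omega'(t-\tau)}\|\rho(\tau)\|^2\,d\tau .\tag{5}
$$

If $\omega<0$, choose $\omega'<0$ and let $\|\rho(0)\|=\delta$ be small. As long as $\|\rho(\tau)\|\le2C\delta e^{\omega'\tau}$, the right side of (5) is $O(\delta^2e^{\omega't})$. By continuity this bound on $\rho$ persists for all time.

If $\omega>0$, choose $\omega'<2\omega$. Start from $\delta\rho_*$, where $\rho_*$ is a real eigenmode with exponent $\omega$. The same continuity argument gives
$$
\rho(t)=\delta e^{\omega t}\rho_*+O(\delta^2e^{2\omega t})
$$
until $\delta e^{\omega t}$ reaches a small constant independent of $\delta$. The first component of $\rho_*$, which measures the slope, is nonzero. ∎

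One period spans $2n(1-a)$ rows. In lattice units, an interface with $\tan\theta>1/2$ is therefore unstable when its period across the field exceeds
$$
\lambda_c=\frac{4\pi T}{E}\,\frac{\tan\theta\,(1+\tan\theta)}{\sqrt{2\tan\theta-1}} .\tag{6}
$$
By (4), the fastest growth occurs at $\lambda^\star=2\lambda_c$. Both lengths are the same for the two choices of $w$.

For $\tan\theta\le1/2$ we have $g\le0$, and the interface is stable for every $\gamma$. This stable cone, of half-angle $26.6^\circ$, is missing from the theory of [5–7], whose coefficients do not depend on orientation. The actual charge current along a neutral interface is proportional to $a^2(1-a)$. It has a maximum at $a=2/3$, where the feedback between slope and charge changes sign.

Equation (6) also gives a size effect. An unstable mode of a diagonal interface fits into an $L\times L$ box only if $L>8\pi T/E$. For $E=0.4$ and $T=0.48$ this is $L\approx30$, while the size effect in [6] sets in near $L=36$–$40$. Those parameters lie outside the regime (1), so the agreement is only indicative.

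We now turn to the stationary state at arbitrary $E$ and $T$, on an $L\times L$ torus with $L$ even. Distances between bonds are measured between their midpoints in the maximum norm. Fix an integer $r\ge8$, and call two broken bonds *linked* if their distance is at most $r$. A *cluster* is a connected component for this relation, and its size is its number of bonds.

Let $\Omega$ be the set of configurations in which every cluster has zero charge. These are half filled, and they include both chessboards. The *confined model* has the original rates, except that jumps leading out of $\Omega$ are rejected. Interfaces can still nucleate, move, polarize, merge and split into neutral parts, but they cannot emit free charge into the bulk. The restriction weakens as $r$ grows and disappears for $r\ge L$.

Let $Q(s)$ be the mean fraction of all bonds that belong to clusters of size at least $s$.

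**Theorem 2.** *(a) For $E=0$ and $T<T_0(r)$, the Gibbs distribution restricted to $\Omega$ is stationary for the confined model. For large $L$ it has $\langle|m|\rangle\ge1/2$ and $Q(s)\le e^{-s}$ for $1\le s\le L/4r$.*

*(b) Let $E>0$, $T>0$ and $m_0>0$. There is $c=c(E,T,r,m_0)>0$, independent of $L$, such that every stationary distribution of the confined model with $\langle|m|\rangle\ge m_0$ satisfies*
$$
Q(s)\ge c\,s^{-2}\qquad\text{for all }1\le s\le cL .\tag{7}
$$

*Proof of (a).* Stationarity follows from detailed balance, and the rest is a Peierls argument. On $\Omega$ the energy is half the number of broken bonds.

A cluster $\Gamma$ of size at most $L/4r$ is contractible, and we erase it by reversing $\sigma$ in its interior. Two linked bonds of another cluster cannot lie on opposite sides of $\Gamma$, since one of them would then be linked to $\Gamma$. Every other cluster therefore keeps or reverses its charge, and the new configuration is in $\Omega$. Hence $\Gamma$ occurs with probability at most $e^{-|\Gamma|/2T}$.

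At most $C_r^s$ possible clusters of size $s$ contain a given bond. The union of all clusters larger than $L/4r$ bounds a set and can be erased in the same way. The probability that any such cluster exists is thus at most
$$
\exp\Big(2L^2\sum_{s>L/4r}(C_re^{-1/2T})^s\Big)-1 .
$$
In their absence, $\sigma$ is constant outside the small clusters, and each of these encloses $O(r^2s^2)$ sites. Summing over $s$ gives both bounds for small $T$. ∎

*Proof of (b).* Let $\pi$ be stationary. For an allowed jump $\eta\to\eta'$, let $F$ be $\pi(\eta)$ times its rate, and let $F^*$ be the same quantity for the reverse jump. The mean total current is $I=\sum Fd_1$. Stationarity means
$$
\sum F\,[f(\eta')-f(\eta)]=0\qquad\text{for every function }f.\tag{8}
$$
We bound $I$ from above and from below.

For the upper bound, put $S=9s+6$, and take $c$ so small that $rS<L/4$. A cluster of size at most $S$ has the dipole moment $\sum_bq_bx_b$, where $x_b$ is the first coordinate of the midpoint of $b$ in any local coordinates. By neutrality this does not depend on the origin. Its modulus is at most $rS^2/4$. Let $P$ be the sum of these moments over all clusters of size at most $S$.

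Call a cluster *near* a jump if it comes within distance $r+1$ of the bond crossed. All other clusters are unchanged by the jump. There are at most nine near clusters, because a square of side $2r+2$ splits into nine squares of side at most $r$. Hence $|d_1-\Delta P|\le Cs^2$ for every jump.

Suppose that all near clusters have size below $s$ before the jump. They then contain at most $S$ bonds in total, both before and after it, so all of them are counted in $P$. When a particle moves from $x$ to $x'$,
$$
\Delta P=\tfrac14\sum_{b\ni x'}x_b-\tfrac14\sum_{b\ni x}x_b=d_1 .
$$

By (8), $I=\sum F(d_1-\Delta P)$. Only jumps near a cluster of size at least $s$ contribute to this sum. All rates are at most $1$, and each bond is within distance $r+1$ of $O(r^2)$ others. Therefore
$$
I\le Cs^2L^2Q(s).\tag{9}
$$

For the lower bound we use entropy production, in the spirit of [14]. We have
$$
\ln(F/F^*)=\ln\pi(\eta)-\ln\pi(\eta')-(\Delta H-Ed_1)/T .
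$$
By (8), it follows that $\sum F\ln(F/F^*)=EI/T$. Pair each jump with its reverse and use $(F-F^*)\ln(F/F^*)\ge4(\sqrt F-\sqrt{F^*})^2$. This gives
$$
\mathcal D:=\sum\big(\sqrt F-\sqrt{F^*}\big)^2\le \frac{EI}{2T}.\tag{10}
$$
To bound $\mathcal D$ from below we build a long polarized cluster. The work done on it grows quadratically with its length, while its energy grows only linearly.

Take a horizontal segment of $\ell$ sites, with $\ell$ a multiple of $4$, and let $p$ of its $\ell-1$ internal bonds be unbroken. Let $A$ be the event $p\ge m_0(\ell-1)/2$. Since $L^2m=\frac12\sum(\sigma_x+\sigma_{x'})$, summed over horizontal bonds, the fraction of unbroken horizontal bonds is at least $|m|$. Consequently $\pi(A)\ge m_0/2$ on average over the positions of the segment.

Write the segment as $\{1,\dots,\ell\}\times\{0\}$. From each configuration in $A$ we construct a path of allowed jumps in two stages.

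First consider the $4\times3$ blocks with columns $4i-3,\dots,4i$, for $0\le i\le\ell/4+1$, and with rows $2,3,4$ or $-4,-3,-2$. In each block containing no broken bond, make the jump across its central horizontal bond. This breaks six mutually linked bonds of total charge zero and heals none. It can only add a neutral cluster or merge neutral ones, so it is allowed. Now choose one broken bond in each block and call it an *anchor*. Since $r\ge8$, all anchors belong to one cluster.

The bonds touching the segment have midpoints in $Z=[\frac12,\ell+\frac12]\times[-\frac12,\frac12]$. Every point within distance $r$ of $Z$ is within distance $r$ of an anchor: take the horizontally nearest block on the same side of the segment. Any chain of links through $Z$ can therefore be rerouted through anchors. A jump inside the segment thus changes only the cluster of the anchors, leaves it connected and conserves its charge. All such jumps are allowed.

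In the second stage, move the particles of the segment to its right end by forward jumps. The number of jumps equals the number of pairs consisting of a particle and a hole to its right. The segment contains at least $\lfloor p/2\rfloor$ occurrences of the pattern $10$. The number of such pairs is therefore at least
$$
\tfrac12\lfloor p/2\rfloor\big(\lfloor p/2\rfloor+1\big)\ge(p^2-1)/8 .
$$

The whole path $\eta^0,\dots,\eta^N$ changes only a box $\Lambda$ of $9(\ell+8)$ sites. Let $\Phi_i$ be the sum of $\Delta H-Ed_1$ over its first $i$ jumps. The total energy change and the displacement in the first stage are both $O(\ell)$. Hence
$$
\Phi_N\le C\ell-c_1\ell^2,\qquad c_1=c_1(E,m_0)>0 .\tag{11}
$$

Put $\psi_i=\pi(\eta^i)^{1/2}e^{\Phi_i/2T}$, and let $w_i$ be the rate of $\eta^i\to\eta^{i+1}$. The relation $w(z)=e^{-z}w(-z)$ gives
$$
\big(\sqrt{F_i}-\sqrt{F_i^*}\big)^2=w_ie^{-\Phi_i/T}(\psi_i-\psi_{i+1})^2 .
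$$
The quantities $N$, $|\Phi_i|$ and $1/w_i$ are bounded in terms of $\ell$, $E$ and $T$. Telescoping $\psi_0-\psi_N$, we obtain
$$
\pi(\eta^0)\le2\pi(\eta^N)e^{\Phi_N/T}+C_\ell\sum_i\big(\sqrt{F_i}-\sqrt{F_i^*}\big)^2 .
$$

Sum this inequality over $\eta^0\in A$. A given endpoint, or a given jump, occurs for at most $2^{|\Lambda|}$ initial configurations, because they all agree outside $\Lambda$. Then average over the $L^2$ positions of the segment. Each jump lies in at most $|\Lambda|$ translates of the box. With (11) we find
$$
\frac{m_0}{2}\le2^{9(\ell+8)+1}e^{(C\ell-c_1\ell^2)/T}+C'_\ell\,\frac{\mathcal D}{L^2}.
$$
Choose $\ell$, independently of $L$, so that the first term on the right is below $m_0/4$. Decrease $c$ if necessary, so that the box fits into the torus whenever $cL\ge1$.

Then $\mathcal D\ge c_2L^2$ with $c_2>0$, and (10) gives $I\ge2c_2TL^2/E$. Comparison with (9) proves (7). ∎

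Thus an arbitrarily weak field removes the phase described in (a). If any order parameter remains, the mean squared size of the cluster containing a given bond diverges at least as $\ln L$. This holds for every stationary state, with no assumption on nucleation rates or droplet shapes. It gives a rigorous counterpart to the broad size distribution observed in [6], although we do not claim that the exponent $2$ is sharp.

In summary, we have derived the interface equations of the repulsive driven lattice gas in the regime (1). They prove the instability proposed in [5,6], give its wavelength (6) and restrict it to $\tan\theta>1/2$. When charge is confined to the interfaces, we have shown for all $E>0$ and $T>0$ that order with exponentially rare large droplets is impossible in the thermodynamic limit. Two questions remain open. Theorem 2 does not exclude a nonzero $m$ coexisting with a power-law tail. Nor does it extend to the unmodified model, where small charged clusters can carry current and (9) fails.

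---

[1] S. Katz, J. L. Lebowitz, and H. Spohn, J. Stat. Phys. **34**, 497 (1984).

[2] B. Schmittmann and R. K. P. Zia, in *Phase Transitions and Critical Phenomena*, Vol. 17 (Academic, 1995).

[3] K.-t. Leung, B. Schmittmann, and R. K. P. Zia, Phys. Rev. Lett. **62**, 1772 (1989).

[4] R. Dickman, Phys. Rev. A **41**, 2192 (1990).

[5] G. Szabó, A. Szolnoki, and T. Antal, Phys. Rev. E **49**, 299 (1994).

[6] G. Szabó, A. Szolnoki, T. Antal, and I. Borsos, *Self-organizing domain structure in a driven lattice gas*, arXiv:cond-mat/9509122.

[7] A. Szolnoki, T. Antal, and G. Szabó, *Critical domain size in a driven diffusive system*, arXiv:cond-mat/9603048.

[8] R. A. Dumer, M. Godoy, and J. F. F. Mendes, *Competing Glauber and KLS dynamics in a driven antiferromagnetic Ising model*, arXiv:2612.06644.

[9] H. Rost, Z. Wahrsch. Verw. Gebiete **58**, 41 (1981); H. Spohn, J. Stat. Phys. **71**, 1081 (1993).

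[10] R. Lahiri and S. Ramaswamy, Phys. Rev. Lett. **79**, 1150 (1997); R. Lahiri, M. Barma, and S. Ramaswamy, Phys. Rev. E **61**, 1648 (2000).

[11] S. Prakash, M. Barma, and K. Ramola, arXiv:2503.16103 and arXiv:2608.18016.

[12] C. Kipnis, S. Olla, and S. R. S. Varadhan, Commun. Pure Appl. Math. **42**, 115 (1989).

[13] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999), Appendix 1. For a finite Markov chain started from a reversible measure $\nu$, with Dirichlet form $\mathcal E$, the bound is $\ln\mathbb E\exp\int_0^tY\,dt'\le t\sup_f\{\nu[Yf]-\mathcal E(\sqrt f)\}$, the supremum being over probability densities $f$.

[14] C. Maes, F. Redig, and M. Verschuere, *No current without heat*, J. Stat. Phys. **106**, 569 (2002).
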